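\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bx}{\bar\xi}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Exact quasiclassical Weierstrass representation, minimal surfaces and
dispersionless DS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact surfaces in $\R^4$ given by the generalized Weierstrass representation
(GWR) with a potential of WKB type are described in the quasiclassical limit.
The answer depends on a function $m$ built from the phase of the potential and
the exponential weight of the spinors. If $m\neq0$, the surfaces either
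collapse exponentially fast or are $C^1$-close to spirals wound around a
minimal surface, and every minimal surface occurs locally. Exact
Davey-Stewartson (DS) deformations of the spirals are constructed. In the limit
they preserve the minimal surface and change its parametrization. If
$m\equiv0$ and the potential does not vanish, the limits are locally dense
among all continuous maps.
\end{abstract}

\section{Introduction}

The generalized Weierstrass representation (GWR) produces conformal immersions
into $\R^4$ from solutions of two Dirac equations with potentials $p$ and
$\bar p$ [1-3]. For $p=0$ it is the classical representation of minimal
surfaces, and the DS-II equation for $p$ generates integrable deformations of
the immersions.

Konopelchenko proposed to describe corrugated surfaces by the quasiclassical
limit of the GWR, first in $\R^3$ [4] and then in $\R^4$ [5]. He took
$p\approx p_0e^{iS/\e}$ and spinors with real fast phases, computed the lowest
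order terms, and obtained the dispersionless DS-II system as the deformation
equation. This computation is formal. It does not decide whether the required
phases exist, whether exact surfaces lie near the formal ones, or which other
surfaces have the same potential. Later work concerns the equations and not the
surfaces. The integrability of the dispersionless system was studied in [6].
Carles and Gallo [7] justified the WKB approximation for DS-II with analytic
data. Assainova, Klein, McLaughlin and Miller [8] built formal solutions of the
defocusing Dirac system with a complex phase, and solved its eikonal equation
for large values of the spectral parameter.

Here we work with exact solutions and answer these three questions. We impose
no oscillatory ansatz on the spinors. We ask only that they stay bounded after
the removal of slow weights $e^{\pm\rho/\e}$; the ansatz of [5] has $\rho=0$.
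Put $m=(\rho+iS/2)_\xi$, where $\xi$ is the slow conformal coordinate. Suppose
first that $m\ne0$. Then the surfaces collapse unless $\rho$ solves an elliptic
equation (Proposition 2). In particular, the real-phase surfaces of [5] do not
exist for generic $p_0$ and $S$. Admissible weights, however, exist for all
$p_0$ and $S$. For such weights every family has a subsequence of the form
\begin{equation}
X=M(Y)+\e\left(N_1\cos\frac{2\theta}{\e}+N_2\sin\frac{2\theta}{\e}\right)+o(1)
\quad\text{in } C^1_{\rm loc}.
\label{1.1}
\end{equation}
Here $M$ is a \emph{minimal surface}, $Y$ is a quasiconformal change of the
coordinate, and $N_1,N_2$ are orthogonal normals to $M$ of equal length.
Conversely, every $M$ is attained (Proposition 3). The second term of
(\ref{1.1}) is a spiral of the kind introduced by Nash [9]. Thus the minimal
surfaces, which correspond to the zero potential, reappear for very large
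potentials.

We then construct exact DS-II deformations of the surfaces (\ref{1.1}) for
analytic initial potentials. In the limit $M$ does not depend on time, and the
dispersionless DS-II system moves only the coordinate $Y$ and the spiral
(Proposition 4). Finally, we show that the condition $m\neq0$ cannot be dropped.
For $m\equiv0$ the limit surfaces are locally dense among all maps
(Proposition 5). Each of Propositions 2-5 is stated after its proof.

\section{Generalized Weierstrass representation for surfaces in $\R^4$}

We use the slow variable $\xi=\xi_1+i\xi_2=\e z$, shrink the surface by the
factor $\e$, and write $\p=\p_\xi$, $\bp=\p_{\bx}$. The spinors
$\psi_j=(\Psi_j,\Phi_j)$ solve
\begin{equation}
\e\p\Psi_1=p\Phi_1,\quad \e\bp\Phi_1=-\bar p\Psi_1;\qquad
\e\p\Psi_2=\bar p\Phi_2,\quad \e\bp\Phi_2=-p\Psi_2 .
\label{dirac}
\end{equation}
Both systems are invariant under $(f,g)^*=(-\bar g,\bar f)$. Put
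\[
\Omega\big((f_1,g_1),(f_2,g_2)\big)=f_1f_2\,d\bx-g_1g_2\,d\xi .
\]
The surface $X=(X^1+iX^2,X^3+iX^4)$ is defined, up to a translation, by
\begin{equation}
dX=\big(\Omega(\psi_1,\psi_2),\ \Omega(\psi_1,\psi_2^*)\big).
\label{gwr}
\end{equation}

\begin{proposition}{\bf [1]}
For solutions of (\ref{dirac}) on a simply connected domain the forms
(\ref{gwr}) are closed, and $X$ is a conformal map with the metric
$|\psi_1|^2|\psi_2|^2d\xi d\bx$.
\end{proposition}

We need a rule for a change of frames, which is a coordinate form of the
quaternionic structure of [2]. For any $E_1,E_2\in\C^2$ one has
$\Omega(E_1^*,E_2)=\ov{\Omega(E_1,E_2^*)}$ and
$\Omega(E_1^*,E_2^*)=-\ov{\Omega(E_1,E_2)}$. So for
$\psi_j=a_jE_j+(b_jE_j)^*$ the right-hand side of (\ref{gwr}) equals
$\Lambda\big(\Omega(E_1,E_2),\Omega(E_1,E_2^*)\big)$, where
\begin{equation}
\begin{gathered}
\Lambda(t,\zeta)=\big(a_1\alpha+\ov{b_1\beta},\ a_1\beta-\ov{b_1\alpha}\big),\\
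\alpha=a_2t+\bar b_2\zeta,\qquad \beta=\bar a_2\zeta-b_2t .
\end{gathered}
\label{Lambda}
\end{equation}
The real-linear map $\Lambda$ is a similarity of $\R^4$, because
\[
|\Lambda(t,\zeta)|^2=(|a_1|^2+|b_1|^2)(|a_2|^2+|b_2|^2)(|t|^2+|\zeta|^2).
\]

If $a_j,b_j$ are holomorphic functions of $Y$ on a simply connected plane
domain, then
\begin{equation}
dM=\Lambda(dY,0)=\big(a_1a_2dY-\ov{b_1b_2dY},\ -a_1b_2dY-\ov{b_1a_2dY}\big)
\label{min}
\end{equation}
defines a conformal harmonic map $M$. We call such a map a minimal surface, and
allow it to be branched or constant. This is the classical Weierstrass formula.
It gives all minimal surfaces on the domain, since a holomorphic $2\times2$
matrix with zero determinant is there a product of a holomorphic column and a
holomorphic row. The vectors $\Lambda(0,\zeta)$ are normal to $M$.

With $\Box=\p^2+\bp^2$ and the slow time $\tau$, the DS-II equation is
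\begin{equation}
i\e p_\tau+\e^2\Box p+(\omega+\bar\omega)p=0,\qquad \p\omega=2\bp|p|^2 .
\label{ds}
\end{equation}
The surface is deformed by the equations [1,5]
\begin{equation}
\begin{aligned}
&i\e\Psi_{1\tau}+\e^2\bp^2\Psi_1+\omega\Psi_1+\e(p_\xi\Phi_1-p\,\p\Phi_1)=0,\\
&i\e\Phi_{1\tau}-\e^2\p^2\Phi_1-\bar\omega\Phi_1
+\e(\bar p_{\bx}\Psi_1-\bar p\,\bp\Psi_1)=0,
\end{aligned}
\label{lax}
\end{equation}
and by the same equations for $\psi_2$ with $(p,\tau)$ replaced by
$(\bar p,-\tau)$. They are invariant under $*$. If (\ref{ds}) holds and $\psi_1$
solves its Dirac system for each $\tau$, then the pair of left-hand sides of
(\ref{lax}) solves that Dirac system as well.

Below, $\p^{-1}$ is the Cauchy transform on $\C$ and $B=\bp\p^{-1}$. We use the
following standard facts [10]. The operator $\p^{-1}$ maps $L^{4/3}$ to $L^4$
and $L^{4/3}\cap L^4$ to $L^\infty$. The operator $B$ is an isometry of $H^s$
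and is bounded on $L^r$ for $1<r<\infty$. Its norm on $L^r(\C;\C^2)$ tends to
$1$ as $r\to2$.

\section{Quasiclassical Weierstrass representation}

Let $D\subset\C$ be a simply connected domain, and let
\begin{equation}
p=Pe^{iS/\e},\qquad P\sim p_0+\e p_1+\dots\quad\text{in } C^\infty(D),
\label{pot}
\end{equation}
with $S$ smooth and real. For a smooth real function $\rho$ put
\begin{equation}
\begin{aligned}
v_1&=e^{-\rho/\e}\big(e^{-iS/2\e}\Psi_1,\ e^{iS/2\e}\Phi_1\big),\\
v_2&=e^{\rho/\e}\big(e^{iS/2\e}\Psi_2,\ e^{-iS/2\e}\Phi_2\big).
\end{aligned}
\label{v}
\end{equation}
We call a family of exact solutions of (\ref{dirac}) \emph{modulated with weight
$\rho$} if $v_1$ and $v_2$ are bounded in $L^2_{\rm loc}(D)$ as $\e\to0$.
Formula (\ref{gwr}) holds with $v_j$ in place of $\psi_j$. The Dirac systems
become $L_jv_j=0$, where
\[
L_1=\begin{pmatrix}\e\p+m&-P\\ \bar P&\e\bp+\bar m\end{pmatrix},
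\qquad m=\p\Big(\rho+\frac i2S\Big),
\]
and $L_2$ is obtained by the substitution $(m,P)\to(-m,\bar P)$. Both commute
with $*$. On discs of radius $\e$ they rescale to elliptic operators with
uniformly smooth coefficients. Hence local $L^2$ bounds imply local $C^l$ bounds
with the loss of a power of $\e$. We refer to this as the interior estimate.

Throughout this section \emph{$m\ne0$ in $D$}; the function $p_0$ may vanish.
Define
\begin{equation}
\begin{gathered}
\mu=\sqrt{1+|p_0|^2/|m|^2},\qquad \kappa=i\mu m,\qquad n=(1+\mu)\bar m,\\
w=\frac{\bar p_0}{n},\qquad w'=\frac{p_0}{n},\qquad \nu=ww',\qquad
e_1=(1,-w),\qquad e_2=(1,w').
\end{gathered}
\label{defs}
\end{equation}
The estimates below rest on the inequality
\[
|w|^2=|\nu|=\frac{\mu-1}{\mu+1}<1 .
\]
With $\D={\rm diag}(\p,\bp)$ we have
$L_1=\ell-i\,{\rm diag}(\kappa,\bar\kappa)+\e(\D+Q)$, where
\[
\ell=\begin{pmatrix}(1-\mu)m&-p_0\\ \bar p_0&n\end{pmatrix},\qquad
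Q\sim\sum_{l\ge0}\e^lQ_l,\qquad
Q_l=\begin{pmatrix}0&-p_{l+1}\\ \bar p_{l+1}&0\end{pmatrix}.
\]
The matrix $\ell$ has rank one, $\ell e_1=0$ and $e_2^T\ell=0$. The passage to
$L_2$ exchanges $e_1$ and $e_2$, changes the sign of $\kappa$ and preserves
$\nu$. So it is enough to treat $L_1$.

Let $E=(f,g)$ be a smooth spinor without zeros, and let $L_1E=\e(R_1,R_2)$.
Every spinor can be written uniquely as $v=aE+(bE)^*$. With $q=(a,b)$ one has
$|v|=|E||q|$. By the Leibniz rule, the equation $L_1v=\e(G_1,G_2)$ is equivalent
to
\begin{equation}
(f\p+R_1)q+(\bar g\p+\bar R_2)q^*=(G_1,\bar G_2).
\label{frame}
\end{equation}
Since $|\p q^*|=|\bp q|$, this is a system of Beltrami type when $|g|<|f|$. Its
ellipticity constant does not depend on the oscillations of $E$.

We first take $E=e_1$ and $v=v_1$. From now on $R=(\D+Q)e_1$, which is locally
bounded uniformly in $\e$. With $\nabla'=\p-i\kappa/\e$ and
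$\nabla''=\bp-i\bar\kappa/\e$, equation (\ref{frame}) becomes
\begin{equation}
\nabla'q+R_1q=\bar w(\nabla''q)^*-\bar R_2q^* .
\label{cov}
\end{equation}
Let $\chi$ be a real cutoff function. Since $\sup|w|<1$ on its support,
(\ref{cov}) gives, in the $L^2$ norm,
\[
\|\nabla'(\chi q)\|^2\le\|\nabla''(\chi q)\|^2+C\|(|\chi|+|d\chi|)q\|^2 .
\]
The adjoint of $\nabla'$ is $-\nabla''$, and $[\nabla',\nabla'']=-h/\e$, where
\begin{equation}
h=\bp(\mu m)+\p(\mu\bar m).
\label{h}
\end{equation}
Integration by parts, as in H\"ormander's $\bp$-estimates [11], therefore yields
\begin{equation}
-\frac1\e\int h|\chi q|^2
=\|\nabla'(\chi q)\|^2-\|\nabla''(\chi q)\|^2
\le C\|(|\chi|+|d\chi|)q\|^2 .
\label{carl}
\end{equation}

Suppose that $h<0$ on a compact set $K$. Choose $\chi$ supported in $\{h<0\}$
and a cutoff $\chi_0\ge0$, such that $\chi_0=1$ near $K$ and $\chi=1$ near the
support of $\chi_0$. Apply (\ref{carl}) with the weight $\rho-\delta\chi_0$,
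where $\delta>0$ is so small that still $m\neq0$ and $h<0$ on the support of
$\chi$. For small $\e$ the term $\|\chi q\|^2$ is absorbed by the left-hand
side. On the support of $d\chi$ the weight has not changed. Hence
$\|\chi e^{\delta\chi_0/\e}v_1\|\le C$, and by the interior estimate $v_1$ is
exponentially small on $K$. On the same set $v_2$ is bounded by a power of
$1/\e$. Where $h>0$ the roles of $v_1$ and $v_2$ are exchanged. We have proved

\begin{proposition}
Let $m\ne0$, and let $K$ be a compact set on which $h\ne0$. Then every family
modulated with weight $\rho$ satisfies $|dX|\le Ce^{-c/\e}$ on $K$, for some
$c>0$.
\end{proposition}

The condition $h=0$ says that the form $\kappa d\xi+\bar\kappa d\bx$ is closed.
For $\rho=0$ this form is $-\mu\,dS/2$. So the real-phase surfaces of [5] with
$dS\ne0$ collapse unless $|p_0|/|\nabla S|$ is constant along the level curves
of $S$. For general $\rho$ the condition reads
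\[
{\rm div}\left(\sqrt{1+4|p_0|^2/|\mathbf m|^2}\;\mathbf m\right)=0,\qquad
\mathbf m=\nabla\rho+\tfrac12(S_{\xi_2},-S_{\xi_1}).
\]
For $S=0$ this is the equation studied by Magnanini and Talenti [12] in the
theory of complex eikonals.

Assume from now on that $h\equiv0$. Then $\kappa=\theta_\xi$ for a real function
$\theta$ without critical points. The function $F=\rho+iS/2+i\theta$ satisfies
$F_\xi=(1-\mu)m$ and $(F-iS)_{\bx}=n$, and hence the eikonal equation
\begin{equation}
F_\xi\,(F-iS)_{\bx}+|p_0|^2=0 .
\label{eik}
\end{equation}
Conversely, let $F$ solve (\ref{eik}) with $|F_\xi|<|n|$, where
$n=(F-iS)_{\bx}$. Define $\rho$ and $\theta$ by the same formula and put
$w=\bar p_0/n$. Then $2m=\bar n(1-|w|^2)\ne0$ and
$2i\theta_\xi=-\bar n(1+|w|^2)$. So $\theta_\xi=i\mu m$ and $h=0$. Such
solutions are constructed in Section 4. After a cutoff of $p_0$ and $S$, that
construction gives admissible weights on any $D'\Subset D$, for arbitrary $p_0$
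and $S$.

Put $T=\p-\nu\bp$. Since $|\nu|<1$, the uniformization theorem gives a
diffeomorphism $Y$ of $D$ onto a plane domain with $TY=0$. The solutions of
$Ta=0$ are the holomorphic functions of $Y$, and $Ta=G$ is solvable for every
smooth $G$. With the bilinear dot product one finds
\[
e_2\cdot(\D+Q_0)(ae_1)=(T+c_1)a,\qquad c_1=p_1w+\bar p_1w'-w'\bp w .
\]
For $L_2$ the corresponding coefficient is $c_2=-p_1w-\bar p_1w'-w\bp w'$. Thus
$c_1+c_2=-\bp\nu$. Also $TY_{\bx}=(\bp\nu)Y_{\bx}$ and $Y_{\bx}\neq0$. So we can
choose functions $A_j$ without zeros such that
\begin{equation}
(T+c_j)A_j=0,\qquad A_1A_2=Y_{\bx}.
\label{A}
\end{equation}
Indeed, take $A_1=e^u$ with $Tu=-c_1$, and define $A_2$ by the second relation.
Put
\[
E_1=e^{i\theta/\e}A_1e_1,\qquad E_2=e^{-i\theta/\e}A_2e_2 .
\]
We have $\Omega(e_1,e_2)=d\bx+\nu d\xi$ and
$\Omega(e_1,e_2^*)=w\,d\xi-\ov{w'}\,d\bx$. Together with
$d\theta=i\mu(m\,d\xi-\bar m\,d\bx)$ this gives
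\begin{equation}
\begin{gathered}
\Omega(E_1,E_2)=dY,\qquad \Omega(E_1,E_2^*)=2iZe^{2i\theta/\e}d\theta,\\
Z=-\frac{A_1\bar A_2\,\bar p_0}{2\mu(1+\mu)|m|^2}.
\end{gathered}
\label{pair}
\end{equation}

Now consider an arbitrary modulated family, and expand $v_1$ in the frame
$e^{i\theta/\e}e_1$. Equation (\ref{frame}) becomes
\begin{equation}
\p q+R_1q=e^{-2i\theta/\e}(\bar w\p-\bar R_2)q^* .
\label{belt}
\end{equation}
For a cutoff $\chi$ it implies $|\p(\chi q)|\le|w||\bp(\chi q)|+C|q|$ on the
support of $\chi$. Hence
\[
\|\nabla(\chi q)\|_{L^r}\le C\|q\|_{L^r({\rm supp}\,\chi)}
\]
for $r=2$ and for $r>2$ close to $2$. The case $r=2$ bounds $q$ in
$H^1_{\rm loc}$, and so in every $L^r_{\rm loc}$. The case $r>2$ then shows that
$q$ is locally equicontinuous. Thus a subsequence converges locally uniformly to
some $(a,b)$.

The spinor $u=e^{-i\theta/\e}v_1$ solves $\ell u+\e(\D+Q)u=0$. Multiplying by
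$e_2$, we obtain
\[
e_2\cdot(\D+Q)u=0,
\]
an equation with no large terms. Since $d\theta\ne0$, the factor
$e^{-2i\theta/\e}$ tends weakly to zero, and $u$ tends weakly to $ae_1$.
Therefore $(T+c_1)a=0$. The same argument for $-v_1^*$ gives $(T+c_1)b=0$. So
$a/A_1$ and $b/A_1$ are holomorphic in $Y$. Treating $v_2$ in the same way, we
find holomorphic functions $a_j(Y)$, $b_j(Y)$ such that, locally uniformly,
\begin{equation}
v_j=a_jE_j+(b_jE_j)^*+o(1).
\label{asy}
\end{equation}
By (\ref{Lambda}) and (\ref{pair}) it follows that
$dX=\Lambda(dY,2iZe^{2i\theta/\e}d\theta)+o(1)$. With $M$ given by (\ref{min})
and suitable constants of integration, this means that
\begin{equation}
X=M(Y)+\e\Lambda\big(0,Ze^{2i\theta/\e}\big)+o(1)\quad\text{in } C^1_{\rm loc}.
\label{spiral}
\end{equation}

It remains to realize arbitrary holomorphic data. Look for a formal solution
$e^{i\theta/\e}\sum\e^lu_l$ with $u_0=a_1(Y)A_1e_1$. We must solve
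\begin{equation}
\ell u_{l+1}=-\D u_l-\sum_{s=0}^lQ_su_{l-s}.
\label{rec}
\end{equation}
This is possible exactly when $e_2$ annihilates the right-hand side. For $l=0$
that holds by (\ref{A}). For $l\geq1$ it is achieved by adding to $u_l$ a term
$ae_1$, where $(T+c_1)a$ is a known function. Borel's lemma gives a spinor
$\tilde v$ with this expansion, and $L_1\tilde v=O(\e^\infty)$.

Let $E=(f,g)$ be the spinor constructed in this way for $a_1=1$, and fix
$D'\Subset D''\Subset D$. On $D''$, for small $\e$, the function $|f|$ is bounded
below and $\sup|g/f|<1$. The zero order coefficients of (\ref{frame}) for this
frame are $O(\e^\infty)$. Take $G=-L_1\tilde v/\e$ and $q=\p^{-1}\sigma$ with
$\sigma\in L^2(D'')$. After division by $f$, equation (\ref{frame}) is a fixed
point equation for $\sigma$. It is a contraction, because $B$ is an isometry.
Its solution is $O(\e^\infty)$. By the interior estimate, we obtain an exact
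solution on $D'$ which differs from $\tilde v$ by $O(\e^\infty)$ in every $C^l$.
To include $b_1$, construct a solution with the amplitude $b_1$ and add its
image under $*$. The second spinor is treated in the same way. We have proved

\begin{proposition}
Let $m\ne0$ and $h=0$ in $D$.

(i) Every family modulated with weight $\rho$ has a subsequence which satisfies
(\ref{asy}) and (\ref{spiral}) with data $a_j,b_j$ holomorphic in $Y$. In
particular, its limit is the minimal surface (\ref{min}).

(ii) For every minimal surface $M$ on $Y(D)$ and every $D'\Subset D$ there is a
family of exact solutions on $D'$, with the given potential (\ref{pot}), which
satisfies (\ref{asy}) and (\ref{spiral}). The errors are $O(\e)$, and the spinors
have complete asymptotic expansions. If $M$ is an immersion, then $X$ is a
conformal immersion whose metric is bounded above and below uniformly for small
$\e$.
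\end{proposition}

Formula (\ref{spiral}) is (\ref{1.1}) with $N_1=\Lambda(0,Z)$ and
$N_2=\Lambda(0,iZ)$. The exact surfaces are conformal in $\xi$, while their
limit is conformal in $Y$. The spiral supplies the difference between the two
metrics.

\section{Integrable deformations via the dispersionless DS-II equation}

The function $p=Pe^{iS/\e}$ solves (\ref{ds}) if
\begin{equation}
\begin{aligned}
&S_\tau+S_\xi^2+S_{\bx}^2=\omega+\bar\omega,\qquad \p\omega=2\bp|P|^2,\\
&P_\tau+2(S_\xi P_\xi+S_{\bx}P_{\bx})+P\Box S=i\e\Box P .
\end{aligned}
\label{gren}
\end{equation}
At $\e=0$ this gives the dispersionless DS-II system of [5] for $S$ and $|P|^2$.
Take initial data which do not depend on $\e$ and whose Fourier transforms,
multiplied by $e^{\delta|\cdot|}$, belong to $L^2$ for some $\delta>0$. By
[7, Section 1.4] there is $\tau_*>0$ such that (\ref{gren}) is solvable on
$[0,\tau_*]$ for all $\e\in[0,1]$. The solutions are bounded in every
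$C([0,\tau_*];H^s)$, and they converge there as $\e\to0$ to the solution with
$\e=0$.

We assume in addition that initially $\xi P\in H^s$ for all $s$. The functions
$\xi_jP$ satisfy the linear equation for $P$ with sources bounded in $H^s$. The
transport field is real and $i\e\Box$ is skew-adjoint. So the usual energy
estimate bounds $\xi P$ in $H^s$, uniformly in $\e$ and $\tau$.

In this section we use the formulae of Section 3 with the exact $P$ in place of
$p_0$, so that $Q=0$. All coefficients then depend on $\e$. The derivation of
(\ref{asy}) remains valid as long as they converge in $C^\infty_{\rm loc}$.

We solve (\ref{eik}) by a contraction, as was done in [8] for the other sign of
the nonlinearity. For a large complex parameter $k$ put
\begin{equation}
F=k\bx+ik^2\tau+\p^{-1}y,\qquad y=-\frac{|P|^2}{n},\qquad n=k+By-iS_{\bx}.
\label{F}
\end{equation}
For $|k|>k_0$ the equation for $y$ is a contraction of the unit ball of the
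algebra $H^2$. Here $k_0$ does not depend on $\e$ and $\tau$; we shall enlarge it
a finite number of times. In the differentiated equation the highest derivative
of $y$ is acted on by $1-\nu B$, with $|\nu|\le1/2$. So $y$ is bounded in every
$H^s$. It is holomorphic in $k$, continuous in $(\e,\tau)$ and $C^1$ in $\tau$.
The formulae for $y$ and $w=\bar P/n$ show that
\begin{equation}
\|y\|_{L^1\cap H^s}+\|(1+|\xi|^2)^{1/2}w\|_{H^s}=O(1/|k|).
\label{small}
\end{equation}
In particular $|F_\xi|<|n|$, and $F$ defines an admissible weight.

Differentiating (\ref{eik}) with respect to $k$, we see that
\begin{equation}
Y=\p_kF=\bx+2ik\tau+\p^{-1}\p_ky
\label{Y}
\end{equation}
solves $TY=0$. By (\ref{small}) and Cauchy's estimate, $Y-\bx$ is bounded and
$Y_{\bx}-1$ is small in $H^s$. So $Y$ is a proper local diffeomorphism, and hence
a diffeomorphism of $\C$ for each $\tau$.

Since now $R=(0,-\bp w)$, equation (\ref{belt}) takes the form
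\begin{equation}
\p q=e^{-2i\theta/\e}\,\p(\bar wq^*).
\label{cgo}
\end{equation}
Put $q=(1,0)+\p^{-1}\sigma$. By (\ref{small}), the norms of $w$ in $L^\infty$
and of $\nabla w$ in $L^{4/3}\cap L^4$ are $O(1/|k|)$. So (\ref{cgo}) is a
contraction for $\sigma\in L^{4/3}\cap L^4$. We obtain an exact solution
$\psi_1(k)$ of the first Dirac system, with
\begin{equation}
\|q-(1,0)\|_{L^4\cap L^\infty}\le C/|k|\le 1/2
\label{qb}
\end{equation}
uniformly in $\e$ and $\tau$.

We check that $\psi_1(k)$ satisfies (\ref{lax}) by the usual uniqueness argument
of inverse scattering (cf.\ [13]). Fix $\e>0$. A solution $\psi$ of the first
Dirac system with $e^{-k\bx/\e}\psi\in L^4$ must vanish. Indeed, by elliptic
regularity the corresponding $q$ lies in $W^{1,4}$. Since $w,\nabla w\in L^2$,
equation (\ref{cgo}) gives $\p q\in L^{4/3}$. Then $q=\p^{-1}\p q$ and
$\|\p q\|_{L^{4/3}}\le C|k|^{-1}\|\p q\|_{L^{4/3}}$, so that $q=0$. On the other
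hand,
\[
\psi_1(k)=e^{(k\bx+ik^2\tau)/\e}\big((1,0)+\eta\big),\qquad \eta\in L^4 .
\]
All $\xi$-derivatives of $\eta$ lie in $L^4$ by elliptic regularity. So does
$\eta_\tau$, because the contraction depends on $\tau$ in a $C^1$ way.
Substitute $\psi_1(k)$ into the left-hand sides of (\ref{lax}). The terms $k^2$
cancel, and the result belongs to $e^{k\bx/\e}L^4$. It solves the Dirac system,
so it is zero.

The substitution $(P,S,\tau,k)\to(\bar P,-S,-\tau,-k)$ turns $F$ into $-F$. It
gives a solution of the second Dirac system and of its time equations, which we
denote by $\psi_2(k)$.

Now let $\e\to0$, while the spectral parameter and the time converge to $k$ and
$\tau$. By Section 3, a subsequence of $q$ converges locally uniformly to a pair
$(a,b)$ of solutions of $(T+c_1)a=0$. This pair satisfies (\ref{qb}). The ratio
$b/a$, and the ratio of any two such limits $a$, are bounded entire functions of
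$Y$. They are therefore constant, and by the $L^4$ bound they equal $0$ and $1$.
So the limit is unique and has the form $(A_1,0)$. In particular, the
convergence is uniform in $\tau$. In the same way $\psi_2$ gives a limit
$(A_2,0)$. The function $A_1A_2/Y_{\bx}$ is again bounded and entire in $Y$, and
it equals $1$. Thus (\ref{A}) holds at every time.

Fix $k$ and let $\lambda\in\C$. Locally uniformly,
\[
F(k+\e\lambda)=F(k)+\e\lambda Y+O(\e^2).
\]
Hence, with the weight and the phase $\theta^\e$ given by $F(k)$, the solutions
$\psi_1(k+\e\lambda)$ and $\psi_2(k-\e\lambda)$ satisfy
\[
v_1=e^{\lambda Y}E_1+o(1),\qquad v_2=e^{\lambda Y}E_2+o(1).
\]
Take linear combinations of these solutions and of their images under $*$, with
constant coefficients. They give exact solutions of (\ref{dirac}) and
(\ref{lax}) which satisfy (\ref{asy}). The data $a_j,b_j$ are arbitrary finite
sums of exponentials, and they \emph{do not depend on $\tau$}. Polynomials are
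locally uniform limits of such sums. So by Runge's theorem the sums are dense
among holomorphic functions on a simply connected domain. Letting the sums
depend on $\e$ slowly enough, we reach all holomorphic data. We have proved

\begin{proposition}
Let $p$ be the solution of DS-II described above, and let $|k|>k_0$. Let $Y$ and
$Z$ be given by (\ref{Y}) and (\ref{pair}) for the dispersionless solution
$\e=0$. Let $M$ be any minimal immersion of a simply connected plane domain $U$.
Then there are exact solutions of (\ref{dirac}) and (\ref{lax}) on
$\C\times[0,\tau_*]$ such that, with suitable constants of integration at each
time,
\[
X(\xi,\tau)=M\big(Y(\xi,\tau)\big)
+\e\Lambda\big(0,Ze^{2i\theta^\e/\e}\big)+o(1).
\]
The error and its $\xi$-gradient tend to zero uniformly on compact subsets of
$\{(\xi,\tau):Y(\xi,\tau)\in U\}$. On each such subset, $X(\cdot,\tau)$ is a
conformal immersion for small $\e$.
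\end{proposition}

Thus the limit surface is the same at all times, up to the translation that the
GWR leaves free. The dispersionless DS-II equation describes the motion of the
corrugation on this fixed minimal surface. No relation between the initial
amplitude and the initial phase is required.

\section{The case $m=0$ and density of limit surfaces}

If $m\equiv0$, then $L_1$ and $L_2$ are the Dirac operators with the potential
$P$, and we may take $S=\rho=0$. Let $\ov D$ be a closed topological disc with
smooth boundary, on which $P$ is smooth and $p_0\neq0$. Assume that the metric
$\gamma=4|p_0|^2d\xi d\bx$ is \emph{simple} on $\ov D$: the boundary is strictly
convex and there are no conjugate points. This holds for all sufficiently small
discs. Fix $D'\Subset D''\Subset D$.

Parametrize $\p D$ by the arc length $s$. Let $(\theta_s,Y_s)$ be geodesic polar
coordinates centred at the boundary point $s$, with the angle $Y_s$ measured
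from the inner normal. They are smooth in $D$, and $|\p\theta_s|=|p_0|$. Put
\[
\kappa=\p\theta_s,\qquad n=i\bar\kappa,\qquad
\ell=\begin{pmatrix}i\kappa&-p_0\\ \bar p_0&n\end{pmatrix},
\]
and define $w,w',\nu,e_j,T,c_j$ as before. Now $\nu=-\kappa/\bar\kappa$. So $T$
is a nonzero multiple of the derivative along the geodesics issuing from $s$, and
$TY_s=0$. The transport equations are solved by integration from the midpoints
of these geodesics. As in Section 3, we obtain $A_j$ satisfying (\ref{A}) and
spinors $E_1^s,E_2^s$ with $\Omega(E_1^s,E_2^s)=dY_s$. The recursion (\ref{rec})
is solvable for the leading term $a(Y_s)E_j^s$, where $a$ is now an arbitrary
smooth function of a real variable.

Since $|w|=1$, the formal solutions must be corrected in a different way. The
first Dirac system is equivalent to $\Phi_1=\e\p\Psi_1/P$ and $H\Psi_1=0$, where
\[
H=P\,\e\bp\,P^{-1}\e\p+|P|^2 .
\]
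The semiclassical principal symbol of $H$ is real, and its null
bicharacteristics project to the geodesics of $\gamma$. All of these leave
$\ov{D''}$. For such an operator the elliptic and propagation estimates
[14, Appendix E] give $\e\|u\|\le C\|H^\dagger u\|$ for $u\in C_0^\infty(D'')$
and small $\e$, where $H^\dagger$ is the adjoint. By duality, $Hu=G$ is solvable
in $L^2(D'')$ with $\|u\|\le C\e^{-1}\|G\|$. Together with the interior estimate,
this shows that each formal solution is the expansion of an exact one on $D'$.
The same holds for the second system.

A single pair $\psi_1\approx E_1^s$, $\psi_2\approx E_2^{s'}$ gives a surface
with the two phases $\theta_s\mp\theta_{s'}$. These are the two-phase surfaces of
[5], which are thus realized exactly. We now take superpositions.

Choose distinct boundary points $s_0,\dots,s_{N+1}$, and label the corresponding
objects by $0,\dots,N+1$. Let $C_l=(W_l,V_l)$, $1\le l\le N$, be smooth curves in
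$\C^2$. There are exact solutions
\begin{align*}
\psi_1&=\Gamma E_1^{0}+\sum_{l=1}^NE_1^{l}+O(\e),\\
\psi_2&=\Gamma E_2^{N+1}
+\sum_{l=1}^N\Big(W_l'(Y_l)E_2^{l}-\big(V_l'(Y_l)E_2^{l}\big)^*\Big)+O(\e).
\end{align*}
For a large constant $\Gamma$ both spinors are bounded above and below on
$\ov{D'}$. By (\ref{gwr}), $dX$ is the sum of $\sum_l d\,C_l(Y_l)$, of an error
$O(\e)$, and of terms with the fast phases $2\theta_l$ and
$\theta_l\pm\theta_{l'}$, $l\ne l'$. These phases can have critical points only
on the geodesic joining $s_l$ and $s_{l'}$, a set of measure zero. So the
oscillating terms tend weakly to zero. The maps $X$ are uniformly Lipschitz, and
after a translation they converge uniformly on $\ov{D'}$ to
\begin{equation}
\sum_{l=1}^NC_l(Y_l).
\label{ridge}
\end{equation}

To see that the maps (\ref{ridge}) are dense we use the following theorem of
Pestov and Uhlmann [15]; see also [16, Corollary 1.3]. On a simple surface,
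every smooth divergence-free vector field has the form
$\int\eta(x,\mathbf v)\,\mathbf v\,d\mathbf v$. Here the integral is over the
unit tangent vectors at $x$, and $\eta$ is a smooth first integral of the
geodesic flow.

Let $u\in C^\infty(\ov D)$ be real, and let $J$ be the rotation by a right
angle. The theorem, applied to $-J\nabla u$, gives
\[
du=\int\eta(x,\mathbf v)\,\gamma(J\mathbf v,\cdot)\,d\mathbf v .
\]
For $x\in D$ we parametrize $\mathbf v$ by the point $s$ where its geodesic
enters $D$. Then $\eta=\eta(s,Y_s(x))$. Let $j$ be the length at $x$ of the
normal Jacobi field which vanishes at $s$ and has unit derivative there. By the
constancy of the Wronskian, $j$ is symmetric in the two end points. Hence
$dY_s=\gamma(J\mathbf v,\cdot)/j$ and $d\mathbf v=j^{-1}\cos Y_s\,ds$. Therefore,
up to a constant,
\[
u=\int_{\p D}C_s(Y_s)\,ds,\qquad C_s(Y)=\int_0^Y\eta(s,t)\cos t\,dt .
\]
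The Riemann sums of this integral converge uniformly on $\ov{D'}$. Applying this
to the four components of a smooth map, we approximate it by maps of the form
(\ref{ridge}). We have proved

\begin{proposition}
Let $m\equiv0$, and let the metric $4|p_0|^2d\xi d\bx$ be simple on $\ov D$.
Consider the modulated families of exact conformal immersions of $\ov{D'}$ with
the potential (\ref{pot}), whose metrics are bounded above and below uniformly in
$\e$. Their uniform limits are dense in $C(\ov{D'},\R^4)$.
\end{proposition}

For $p_0\ne0$, Propositions 2, 3 and 5 apply locally on an open dense subset of
the domain. They do not describe the surfaces at the boundary of the set
$\{m=0\}$, nor families of spinors which admit no smooth weight $\rho$.
Proposition 4 concerns the flow (\ref{ds}) on the time interval given by [7]; the
higher flows are not treated here.

\section*{References}

\begin{enumerate}
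\item B.G. Konopelchenko, Weierstrass representations for surfaces in 4D spaces
and their integrable deformations via DS hierarchy, Ann. Global Anal. Geom., 18
(2000) 61-74; arXiv:math/9807129.

\item F. Pedit and U. Pinkall, Quaternionic analysis on Riemann surfaces and
differential geometry, Doc. Math., Extra Volume ICM 1998, II, 389-400.

\item I.A. Taimanov, Two-dimensional Dirac operator and the theory of surfaces,
Russian Math. Surveys, 61 (2006) 79-159.

\item B.G. Konopelchenko, Corrugated surfaces with slow modulation and
quasiclassical Weierstrass representation, arXiv:nlin/0606004, 2006.

\item B.G. Konopelchenko, Quasiclassical generalized Weierstrass representation
and dispersionless DS equation, arXiv:0709.4148, 2007.

\item G. Yi, On the dispersionless Davey-Stewartson system: Hamiltonian vector
field Lax pair and relevant nonlinear Riemann-Hilbert problem for dDS-II system,
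Lett. Math. Phys., 110 (2020) 445-463.

\item R. Carles and C. Gallo, WKB analysis of non-elliptic nonlinear
Schr\"odinger equations, arXiv:1811.07597, 2018.

\item O. Assainova, C. Klein, K.D.T.-R. McLaughlin and P.D. Miller, A study of
the direct spectral transform for the defocusing Davey-Stewartson II equation in
the semiclassical limit, Commun. Pure Appl. Math., 72 (2019) 1465-1547;
arXiv:1710.03429.

\item J. Nash, $C^1$ isometric imbeddings, Ann. of Math., 60 (1954) 383-396.

\item K. Astala, T. Iwaniec and G. Martin, Elliptic partial differential
equations and quasiconformal mappings in the plane, Princeton Univ. Press,
Princeton, 2009.

\item L. H\"ormander, $L^2$ estimates and existence theorems for the
$\bar\partial$ operator, Acta Math., 113 (1965) 89-152.

\item R. Magnanini and G. Talenti, On complex-valued solutions to a 2D eikonal
equation. Part two: existence theorems, SIAM J. Math. Anal., 34 (2003) 805-835.

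\item M.J. Ablowitz and P.A. Clarkson, Solitons, nonlinear evolution equations
and inverse scattering, Cambridge Univ. Press, Cambridge, 1991.

\item S. Dyatlov and M. Zworski, Mathematical theory of scattering resonances,
AMS, Providence, RI, 2019.

\item L. Pestov and G. Uhlmann, On characterization of the range and inversion
formulas for the geodesic X-ray transform, Int. Math. Res. Not., (2004) no. 80,
4331-4347.

\item G.P. Paternain and H. Zhou, Invariant distributions and the geodesic ray
transform, Anal. PDE, 9 (2016) 1903-1930; arXiv:1511.04547.
\end{enumerate}

\end{document}
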